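# Sharp rates for co-clustering separately exchangeable arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the co-clusterings of a separately exchangeable binary array approach those of the process that generated it. For a dense $m\times n$ array and $K$ classes, the worst-case error is of order $\min\{1,(K\log K/\min(m,n))^{1/2}\}$. More generally, our upper and lower bounds agree up to a universal factor for all $K$, $m$, $n$ and every level of sparsity. The upper bound holds for the sets of co-clusterings themselves, and not only for their convex hulls. It yields oracle inequalities at the same rate for misspecified blockmodels. We also show that no estimator satisfies such an inequality without a logarithmic factor in $K$.

## 1. Introduction

Co-clustering summarizes a binary array by sorting its rows and its columns into $K$ classes each, and reporting the density of ones in every block. When rows and columns are sampled from larger populations, the summary is informative only if those populations admit a similar one.

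Choi and Wolfe (2014) proved that they do, assuming only separate exchangeability. For fixed $K$ and $m/n$, their main theorem bounds the distance between the convex hulls of the empirical and population sets of co-clusterings by $\mathcal O_P(n^{-1/4})$. Choi (2017) matched every empirical co-clustering to a population one with Frobenius error $\mathcal O_P(K\sqrt{\log n/n})$, for $K\le\sqrt n$. Recently, Bender and Krauthgamer (2026) and Bei and Wu (2026) obtained the rate $n^{-1/2}$ for optimal values of dense partition problems with a fixed number of classes.

The number of classes sets the resolution of the summary, and should be allowed to grow with the array. Here we find the exact order of the error jointly in $K$, $m$, $n$ and the sparsity. In particular, co-clusterings of dense arrays converge uniformly over all generative processes if and only if $K\log K=o(\min(m,n))$.

Two ingredients are needed. The first is a bound of order $\sqrt{K\log K/m}$ on the Rademacher complexity of maxima of $K$ linear functions in Hilbert space. It removes a factor $\log(m/K)$ from the best earlier bound known to us [Appert and Catoni (2021), Attias and Kontorovich (2021)]. The second is an algebraic construction showing that the remaining logarithm is necessary.

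Section 2 fixes the model. Section 3 gives the oracle inequalities, and Section 4 states the main upper and lower bounds, which are proved in Sections 5 and 6. Section 7 discusses related work and what remains open. The remaining proofs are in Appendices A–C.

## 2. Model and notation

Throughout, $K\ge2$, $[K]=\{1,\dots,K\}$ and $N=\min(m,n)$. The letters $c,C$ denote positive universal constants that may change from line to line.

### 2.1. Exchangeable arrays

**Definition 2.1 (Array model).** Let $\rho\in(0,1]$, and let $\omega:[0,1]^2\to[0,\rho]$ be measurable. Draw $\xi_1,\dots,\xi_m,\zeta_1,\dots,\zeta_n$ independently and uniformly from $[0,1]$. Given these, draw independent $A_{ij}\sim\operatorname{Bernoulli}(W_{ij})$, where $W_{ij}=\omega(\xi_i,\zeta_j)$.

By the Aldous–Hoover theorem, every infinite separately exchangeable binary array is a mixture of such models with $\rho=1$. Smaller values of $\rho$ describe sparse arrays. Our results are stated in terms of
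$$
\psi=\min\Bigl\{1,\ \sqrt{\frac{K\log K}{N}}+\sqrt{\frac{\log K}{\rho N}}+\frac{K}{\sqrt{\rho mn}}\Bigr\}.
$$
When $\rho=1$, this is of order $\min\{1,\sqrt{K\log K/N}\}$.

### 2.2. Co-blockmodel parameters

Let $\Omega_m$ be the set of probability vectors on $[K]$ whose entries are multiples of $1/m$. For $\mu\in\Omega_m$, let $\mathcal Q^m_\mu$ be the set of labelings $S:[m]\to[K]$ with class proportions $\mu$. Let $\mathcal Q_\mu$ be the set of measurable $\sigma:[0,1]\to[K]$ with those proportions. A co-blockmodel is a triple $\phi=(\mu,\nu,\theta)$ in $\Phi=\Omega_m\times\Omega_n\times[0,1]^{K\times K}$.

## 3. Oracle inequalities with many classes

The least squares criterion and the corresponding risk are
$$
R_A(\phi)=\min_{S\in\mathcal Q^m_\mu,\,T\in\mathcal Q^n_\nu}\frac1{mn}\sum_{i,j}(A_{ij}-\theta_{S(i)T(j)})^2,\qquad
R_\omega(\phi)=\inf_{\sigma\in\mathcal Q_\mu,\,\tau\in\mathcal Q_\nu}\iint(\omega(x,y)-\theta_{\sigma(x)\tau(y)})^2\,dx\,dy .
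$$
The profile likelihood $L_A$ and its population version $L_\omega$ are obtained by replacing $(p-\theta)^2$ with $p\log\theta+(1-p)\log(1-\theta)$, and maximizing over labelings. Put $B(\phi)=\max_{a,b}|\log\{\theta_{ab}/(1-\theta_{ab})\}|$.

**Theorem 3.1 (Oracle inequalities).** Let $A$ follow Definition 2.1.

1. If $\hat\phi$ minimizes $R_A$ subject to $\theta\in[0,\rho]^{K\times K}$, then
$$\mathbb E R_\omega(\hat\phi)-\inf_{\phi\in\Phi}R_\omega(\phi)\le C\rho^2\psi .$$
2. If $\hat\phi$ maximizes $L_A$, there is a random variable $\Delta\ge 0$ with $\mathbb E\Delta\le C\rho\psi$ such that
$$L_\omega(\phi)-L_\omega(\hat\phi)\le\{B(\phi)+B(\hat\phi)\}\Delta$$
for all $\phi\in\Phi$, whenever $B(\phi)$ and $B(\hat\phi)$ are finite.

For a correctly specified dense undirected blockmodel, the minimax risk is of order $\sqrt{K/n}$ [Klopp, Tsybakov and Verzelen (2017)]. It is natural to expect the same order for the excess risk. This expectation is false.

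**Theorem 3.2 (A logarithm is unavoidable).** Let $\rho=1$, $K\ge C$ and $K\log K\le N$. For every estimator $\hat\phi$ with values in $\Phi$, there is an $\omega$ such that
$$
\mathbb E R_\omega(\hat\phi)-\inf_{\phi\in\Phi}R_\omega(\phi)\ge c\Bigl(\frac{\log K}{\log\log K}\Bigr)^{1/4}\sqrt{\frac KN}.
$$

These theorems are proved in Appendices A and C. They leave a gap in the power of $\log K$. For the convergence result on which Theorem 3.1 rests, there is no gap.

## 4. Convergence of co-clusterings

### 4.1. Empirical and population co-clusterings

Define $K\times K$ matrices
$$
(A/ST)_{ab}=\frac1{mn}\sum_{S(i)=a}\ \sum_{T(j)=b}A_{ij},\qquad
(\omega/\sigma\tau)_{ab}=\int_{\sigma^{-1}(a)\times\tau^{-1}(b)}\omega .
$$
Let $\mathcal F^A_{\mu\nu}$ and $\mathcal F^\omega_{\mu\nu}$ be the sets of these matrices as the labelings range over those with proportions $\mu,\nu$. Their support functions are $h^A_{\mu\nu}(\Gamma)=\sup_{F\in\mathcal F^A_{\mu\nu}}\langle\Gamma,F\rangle$ and, likewise, $h^\omega_{\mu\nu}$. Write $d_1$ for Hausdorff distance in the entrywise $\ell_1$ norm, and set
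$$
\Delta=\max_{\mu,\nu}\ \sup_{\Gamma\in[-1,1]^{K\times K}}|h^A_{\mu\nu}(\Gamma)-h^\omega_{\mu\nu}(\Gamma)|,\qquad
\bar\Delta=\max_{\mu,\nu}\ d_1(\mathcal F^A_{\mu\nu},\mathcal F^\omega_{\mu\nu}),
$$
with maxima over $\Omega_m\times\Omega_n$.

Theorem 4.1 of Choi and Wolfe (2014) concerns $\Delta$. By duality, $\Delta$ is the largest $d_1$ distance between the convex hulls of corresponding sets. Hence $\Delta\le\bar\Delta$.

### 4.2. The exact rate

**Theorem 4.1 (Upper bound).** For all $K,m,n,\rho$ and every $\omega$ as in Definition 2.1, we have $\mathbb E\bar\Delta\le C\rho\psi$. Moreover, for every $u>0$,
$$\mathbb P(\bar\Delta\ge C\rho\psi+u)\le e^{-2Nu^2/3}.$$

**Theorem 4.2 (Lower bound).** For all $K,m,n,\rho$, there is an $\omega$ as in Definition 2.1 with $\mathbb E\Delta\ge c\rho\psi$.

### 4.3. Interpreting the rate

Let $(S,T)$ be produced by any algorithm, with proportions $\mu,\nu$ and block averages $\hat\theta_{ab}$. Theorem 4.1 supplies population labelings with exactly these proportions, whose block averages $\theta_{ab}$ satisfy $\sum_{a,b}\mu_a\nu_b|\hat\theta_{ab}-\theta_{ab}|=\mathcal O_P(\rho\psi)$. The two theorems say precisely when the error is negligible relative to $\rho$.

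**Corollary 4.1.** Along any sequence of parameters, $\sup_\omega\mathbb E\Delta/\rho\to0$ if and only if
$$K\log K=o(N),\qquad \log K=o(\rho N),\qquad K^2=o(\rho mn).$$
The same holds for $\bar\Delta$.

## 5. Proof of Theorem 4.1

The main step is the following inequality. Here $\varepsilon$ is uniform on $\{-1,1\}^m$.

**Proposition 5.1.** For any vectors $v_{ia}$, $i\in[m]$, $a\in[K]$, in the unit ball of a Hilbert space,
$$
\mathbb E\sup_{\|h\|\le1}\sum_{i=1}^m\varepsilon_i\max_{a\in[K]}\langle v_{ia},h\rangle\le C\sqrt{m\log K}.
$$

We approximate the maximizer through noisy observations of increasing precision. In ordinary chaining every level of precision has the same cost, which produces a factor $\log m$. We avoid this by bounding both the information and the distortion after summation over levels.

### 5.1. Chaining with mutual information

Write $I$ for mutual information. The following lemma is in the spirit of Russo and Zou (2016) and Asadi, Abbe and Verdú (2018).

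**Lemma 5.1.** For every random vector $U\in\mathbb R^m$,
$$|\mathbb E\langle\varepsilon,U\rangle|\le\{2I(\varepsilon;U)\,\mathbb E\|U\|^2\}^{1/2}.\tag{5.1}$$
Let $F$ be a function of $\varepsilon$. Let $F_t$, $t>0$, be uniformly bounded random vectors with $I(\varepsilon;F_t)\le R(t)$ and $\mathbb E\|F-F_t\|^2\le D(t)$. If $\int_0^\infty R(t)t^{-2}dt\le\alpha$ and $\int_0^\infty D(t)\,dt\le\beta$, where $\alpha,\beta>0$, then $\mathbb E\langle\varepsilon,F\rangle\le C\sqrt{\alpha\beta}$.

*Proof.* Pinsker's inequality and independence of the signs give
$$\sum_i\mathbb E\{\mathbb E(\varepsilon_i|U)^2\}\le2\sum_iI(\varepsilon_i;U)\le2I(\varepsilon;U),$$
so (5.1) follows by Cauchy–Schwarz.

Averaging over $u\in[1,2]$ against $du/u$ yields a grid $t_j=u2^j$, $j\in\mathbb Z$, with $\sum_jR(t_j)/t_j\le3\alpha$ and $\sum_jt_jD(t_j)\le3\beta$. Couple the $F_{t_j}$ to be independent given $\varepsilon$. Their information about $\varepsilon$ is then subadditive, and (5.1) gives
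$$
\mathbb E\langle\varepsilon,F_{t_{j+1}}-F_{t_j}\rangle\le2\{R(t_j)+R(t_{j+1})\}^{1/2}\{D(t_j)+D(t_{j+1})\}^{1/2}.
$$
By Cauchy–Schwarz the right sides sum to at most $C\sqrt{\alpha\beta}$. The left sides telescope to $\mathbb E\langle\varepsilon,F\rangle$, because $R(t_j)\to0$ as $j\to-\infty$ and $D(t_j)\to0$ as $j\to\infty$. ∎

### 5.2. Bounding information and distortion

Restrict attention to the span of the $v_{ia}$. Choose orthonormal coordinates in which $(mK)^{-1}\sum_{i,a}v_{ia}v_{ia}^{\mathsf T}$ is diagonal, with entries $s_k>0$. Then $\sum_ks_k\le1$. Put $f_i(h)=\max_a\langle v_{ia},h\rangle$ and $f=(f_1,\dots,f_m)$. Let $H=H(\varepsilon)$ maximize $\langle\varepsilon,f(h)\rangle$ over the unit ball. It takes finitely many values.

For a diagonal matrix $Q$ with entries $q_k>0$, consider the observation $Y=H+Q^{-1/2}Z$, where $Z$ is an independent standard Gaussian vector. Write $\mathcal I(Q)=I(H;Y)$. The identity of Guo, Shamai and Verdú (2005), applied to one coordinate conditionally on the other observations, states that
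$$
\frac{\partial\mathcal I}{\partial q_k}=\frac12\,\mathbb E\operatorname{Var}(H_k\mid Y).\tag{5.2}
$$
We use the matrices $Q_t$ with entries
$$q_k(t)=t(1+s_k^2t^2),$$
and write $Y_t$ for the corresponding observation.

**Lemma 5.2.** The function $R(t)=2\mathcal I(Q_t)-\mathcal I(2Q_t)$ satisfies $\int_0^\infty R(t)t^{-2}dt\le\log2+\pi$.

*Proof.* Let $\iota(t)=\mathcal I(t\,\mathrm{Id})$. The derivative in (5.2) lies between $0$ and $1/(2q_k)$, so
$$R(t)\le2\iota(t)-\iota(2t)+\sum_k\log(1+s_k^2t^2).$$
By (5.2), $\iota'$ is nonincreasing with values in $[0,1/2]$. Since $\iota(0+)=0$, the same is true of $g(t)=\iota(t)/t$. Therefore
$$\int_0^\infty\frac{2\iota(t)-\iota(2t)}{t^2}\,dt=2\int_0^\infty\frac{g(t)-g(2t)}t\,dt=2\log 2\,\{g(0+)-g(\infty)\}\le\log2 .$$
Finally, $\int_0^\infty t^{-2}\log(1+s_k^2t^2)\,dt=\pi s_k$. ∎

**Lemma 5.3.** We have $\int_0^\infty\sum_i\mathbb E\operatorname{Var}\{f_i(H)\mid Y_t\}\,dt\le Cm\log K$.

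*Proof.* Let $a_i$ be the first label attaining $f_i(H)$, and put $x_i=v_{ia_i}$. Fix $t$, and write $Y=Y_t$, $Q=Q_t$, $\bar H=\mathbb E(H|Y)$ and $\bar x_i=\mathbb E(x_i|Y)$. Set
$$U_i=\langle x_i,H-\bar H\rangle,\qquad V_i=\langle\bar x_i,H-\bar H\rangle .$$
We have $f_i(\bar H)\ge\langle x_i,\bar H\rangle$ and $f_i(H)\ge\langle\bar x_i,H\rangle$. Jensen's inequality gives $f_i(\bar H)\le\mathbb E\{f_i(H)|Y\}=\langle\bar x_i,\bar H\rangle+\mathbb E(U_i|Y)$. Together these imply
$$V_i-\mathbb E(U_i|Y)\le f_i(H)-f_i(\bar H)\le U_i,$$
and so
$$\mathbb E\operatorname{Var}\{f_i(H)|Y\}\le3\,\mathbb EU_i^2+2\,\mathbb EV_i^2.\tag{5.3}$$

Let $\Pi$ be the projection onto the coordinates with $s_kt\ge1/K$, and define
$$G_i(t)=\mathbb E\|Q^{-1/2}\Pi x_i\|^2,\qquad J_i(t)=\mathbb E\|\mathbb E(H|Y,a_i)-\bar H\|^2 .$$
Substituting $u=s_kt$ in each coordinate gives
$$\int_0^\infty G_i(t)\,dt=\mathbb E\|x_i\|^2\int_{1/K}^\infty\frac{du}{u+u^3}\le\tfrac12\log(1+K^2).\tag{5.4}$$
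Since $a_i$ is a function of $H$, we have $I(a_i;Y_t)=I(H;Y_t)-I(H;Y_t|a_i)$. Apply (5.2) with and without conditioning on $a_i$. As $q_k'\ge1$, the derivative of $I(a_i;Y_t)$ is at least $J_i(t)/2$. Hence
$$\int_0^\infty J_i(t)\,dt\le2\log K.\tag{5.5}$$
We now split $U_i$ and $V_i$ according to $\Pi$.

*(i) The part of $U_i$ within $\Pi$.* Given $(Y,a_i)$, the vector $x_i$ is fixed. The conditional variance of $\langle\Pi x_i,H\rangle$ is at most its mean squared distance from $\langle\Pi x_i,Y\rangle$. Adding the squared bias gives
$$\mathbb E\langle\Pi x_i,H-\bar H\rangle^2\le\mathbb E\langle\Pi x_i,H-Y\rangle^2+J_i=G_i+J_i .$$

*(ii) The part of $V_i$ within $\Pi$.* For smooth bounded $g$ with bounded derivatives, Gaussian integration by parts gives the second-order Stein identity [Stein (1981)]
$$\mathbb E\{\langle g(Z),Z\rangle-\operatorname{div}g(Z)\}^2=\mathbb E\|g(Z)\|^2+\mathbb E\operatorname{tr}\{(Dg(Z))^2\}.$$
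Let $u(y)=\Pi\,\mathbb E(x_i|Y=y)$. Apply the identity, given $H$, to $g(z)=Q^{-1/2}u(H+Q^{-1/2}z)$. The expression being squared is $-\langle u(Y),H\rangle$ plus a function of $Y$. Its second moment is therefore at least $\mathbb E\langle\Pi\bar x_i,H-\bar H\rangle^2$.

Jensen's inequality gives $\mathbb E\|g\|^2\le G_i$. Differentiating Bayes' formula gives $Du(Y)=\Pi MQ$, where
$$M=\operatorname{Cov}(x_i,H|Y)=\sum_a\mathbb P(a_i=a|Y)\,v_{ia}\{\mathbb E(H|Y,a_i=a)-\bar H\}^{\mathsf T}.$$
Thus $Dg=Q^{-1/2}\Pi MQ^{1/2}$, and $\operatorname{tr}\{(Dg)^2\}=\operatorname{tr}\{(\Pi M)^2\}\le\|M\|_F^2$. By convexity, $\mathbb E\|M\|_F^2\le J_i$. We conclude that
$$\mathbb E\langle\Pi\bar x_i,H-\bar H\rangle^2\le G_i+J_i .$$

*(iii) The remaining coordinates.* Put $e=(\mathrm{Id}-\Pi)(H-\bar H)$. Both $\langle x_i,e\rangle^2$ and $\langle\bar x_i,e\rangle^2$ are at most $\sum_a\langle v_{ia},e\rangle^2$. Moreover,
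$$\mathbb E\sum_{i,a}\langle v_{ia},e\rangle^2\le mK\sum_ks_k\,\mathbb EH_k^2\;1\{t<1/(Ks_k)\},$$
and the right side integrates over $t$ to $m\,\mathbb E\|H\|^2\le m$.

Insert (i)–(iii) into (5.3), and integrate using (5.4) and (5.5). ∎

*Proof of Proposition 5.1.* Draw $H'$ from the posterior distribution given $Y_t$. Let $Y_t'$ be a fresh observation of $H'$ with precision $Q_t$, and draw $H''$ from the posterior given $Y_t'$. Put $F=f(H)$ and $F_t=f(H'')$.

Given $H'$, the observations $Y_t$ and $Y_t'$ are independent with precision $Q_t$. Together they are equivalent to one observation of precision $2Q_t$. By data processing,
$$I(\varepsilon;F_t)\le I(Y_t;Y_t')=2\mathcal I(Q_t)-\mathcal I(2Q_t)=R(t).$$
The pairs $(H,H')$ and $(H',H'')$ have the same law, so
$$\mathbb E\|F-F_t\|^2\le4\,\mathbb E\|f(H)-f(H')\|^2=8\sum_i\mathbb E\operatorname{Var}\{f_i(H)|Y_t\}.$$
Lemmas 5.1–5.3 complete the proof. ∎

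### 5.3. Passing from samples to populations

As in Choi (2017), we replace one side of the array at a time. Let $(\mathcal Y,\pi)$ be a probability space, and let $w:[0,1]\times\mathcal Y\to[0,1]$ be measurable. For $\tau:\mathcal Y\to[K]$, put $u_b(x)=\int_{\tau^{-1}(b)}w(x,y)\,\pi(dy)$. Consider the sets of matrices
$$
\mathcal E^m_{\mu\tau}=\Bigl\{\Bigl(\frac1m\sum_{S(i)=a}u_b(\xi_i)\Bigr)_{ab}:S\in\mathcal Q^m_\mu\Bigr\},\qquad
\mathcal E_{\mu\tau}=\Bigl\{\Bigl(\int_{\sigma^{-1}(a)}u_b\Bigr)_{ab}:\sigma\in\mathcal Q_\mu\Bigr\}.
$$

**Lemma 5.4.** We have $\mathbb E\sup_{\mu\in\Omega_m,\,\tau}d_1(\mathcal E^m_{\mu\tau},\mathcal E_{\mu\tau})\le C\sqrt{K\log K/m}$.

*Proof.* On an atomless space, a fractional partition can be replaced by an ordinary one while preserving the class integrals of finitely many integrable functions [Dvoretzky, Wald and Wolfowitz (1951)]. So $\mathcal E_{\mu\tau}$ is convex, and is unchanged if fractional labelings are allowed. Allowing them in $\mathcal E^m_{\mu\tau}$ gives its convex hull, by integrality of the transportation polytope.

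Let $P$ be Lebesgue measure and $P_m$ the empirical measure of the $\xi_i$. For $\Gamma\in[-1,1]^{K\times K}$, put $h_a(y)=\Gamma_{a\tau(y)}$. By Kantorovich duality, the support function of $\mathcal E_{\mu\tau}$ at $\Gamma$ is
$$\inf_{\lambda\in\mathbb R^K}\Bigl[\int\max_a\{\langle w(x,\cdot),h_a\rangle_{L^2(\pi)}-\lambda_a\}\,P(dx)+\sum_a\mu_a\lambda_a\Bigr].$$
That of $\mathcal E^m_{\mu\tau}$ is the same with $P_m$ in place of $P$.

We may restrict $\lambda$ to $[-1,1]^K$. Indeed, shift it so that its minimum is $-1$. The inner products lie in $[-1,1]$, so truncating $\lambda$ at $1$ then leaves the maximum unchanged. Thus the distance between the convex hulls is at most $\sup_f|P_mf-Pf|$, taken over
$$f(x)=\max_a\{\langle w(x,\cdot),h_a\rangle-\lambda_a\},\qquad\|h_a\|\le1,\quad|\lambda_a|\le1 .$$
This class contains $0$ and does not depend on $\mu$ or $\tau$. We have $f(\xi_i)=2\sqrt K\max_a\langle v_{ia},h\rangle$, where $v_{ia}=e_a\otimes(w(\xi_i,\cdot),-1)/\sqrt2$ and $h=(h_a,\lambda_a)_{a\in[K]}/\sqrt{2K}$. Symmetrization and Proposition 5.1 bound the expected supremum by $C\sqrt{K\log K/m}$.

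It remains to compare $\mathcal E^m_{\mu\tau}$ with its convex hull. Given a fractional labeling with proportions $\mu$, draw the row labels independently from it. Since $u_b\le\pi(\tau^{-1}(b))$, the expected $\ell_1$ error is at most
$$\sum_{a,b}\pi(\tau^{-1}(b))\sqrt{\mu_a/m}\le\sqrt{K/m}.$$
Restoring the proportions requires relabeling at most $\sqrt{Km}/2$ rows in expectation, each at a cost of at most $2/m$. So every point of the hull lies within $2\sqrt{K/m}$ of $\mathcal E^m_{\mu\tau}$. ∎

*Proof of Theorem 4.1.* Apply Lemma 5.4, given $\zeta$, with the uniform measure on $\mathcal Y=[n]$ and $w(x,j)=\omega(x,\zeta_j)/\rho$. This replaces the sampled rows by their population. Apply it again to the columns, with Lebesgue measure on $\mathcal Y=[0,1]$. Taking unions over the labelings of the other side, we obtain
$$\mathbb E\max_{\mu,\nu}d_1(\mathcal F^W_{\mu\nu},\mathcal F^\omega_{\mu\nu})\le C\rho\sqrt{K\log K/N}.$$

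Next, $\max_{S,T}\|A/ST-W/ST\|_1$ is the maximum of at most $e^{\ell}$ signed averages of the $A_{ij}-W_{ij}$, where $\ell=(m+n)\log K+K^2\log2$. Given $W$, these terms are independent and centered, are bounded by $1$, and have variance at most $\rho$. Bernstein's inequality bounds the expected maximum by
$$C\{\sqrt{\rho\ell/(mn)}+\ell/(mn)\}.$$
If $\psi<1$, both displays are at most $C\rho\psi$. If $\psi=1$, use the trivial bound $\mathbb E\bar\Delta\le2\rho$.

Finally, generate $A$ from $\xi$, $\zeta$ and $mn$ further independent uniform variables. Changing one of these alters $\bar\Delta$ by at most $1/m$, $1/n$ or $1/(mn)$, respectively. McDiarmid's inequality gives the tail bound. ∎

## 6. Proof of Theorem 4.2

We construct about $K\log K$ row types such that $K/2$ linear scores can select any subset of them with a constant margin. A co-clustering can then single out the types that happen to be overrepresented in the sample. Inner products of functions on a finite set are averages over that set.

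### 6.1. Selecting subsets with a constant margin

We need a packing lemma for sets of growing size. Results of this kind are usually obtained by the nibble method [Alon, Bollobás, Kim and Vu (2003)]; Appendix B gives a short direct proof.

**Lemma 6.1.** Let $\mathcal E$ be a family of nonempty subsets, each of size at most $s$, of an $M$-element set $X$. Suppose a random member $E$ of $\mathcal E$ satisfies
$$\mathbb P(x\in E)\le s/M,\qquad\mathbb P(x,x'\in E)\le6^{-s}/(4M)\quad(x\ne x').$$
Let $\operatorname{pack}(U)$ be the largest number of disjoint members of $\mathcal E$ contained in $U$. Then a uniformly random subset $U$ of $X$ satisfies $\mathbb E\operatorname{pack}(U)\ge M/(8s)$.

**Proposition 6.1.** For all large $K$ there are finite sets $X_0,\mathcal Y$ and vectors $w_x\in[-1,1]^{\mathcal Y}$, $x\in X_0$, with the following properties.

1. $cK\log K\le|X_0|\le K\log K$ and $|\mathcal Y|\le K/4$. Also $|\mathcal Y|\to\infty$ as $K\to\infty$.
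2. For each $V\subset X_0$ there are at most $K/2$ vectors $\gamma\in[-1,1]^{\mathcal Y}$ such that $\max_\gamma\langle w_x,\gamma\rangle=1/2$ for $x\in V$, while every $\langle w_x,\gamma\rangle\le7/16$ for $x\notin V$.

*Proof.* Let $q=2^r$ be the largest power of two with $q^q\le K$, and let $s=\lfloor qr/32\rfloor$. Then $s\ge c\log K$. Let $L$ be the largest power of two with $Lq^{7q/8}\le K/2$.

Write $\operatorname{Tr}(\alpha)=\sum_{i<r}\alpha^{2^i}$ for the trace from $\mathbb F_q$ to $\mathbb F_2$. After $\alpha^q$ is replaced by $\alpha$, each function $\operatorname{Tr}(u\alpha)\operatorname{Tr}(v\alpha)$ is a polynomial in $\alpha$ of degree at most $3q/4$, with values in $\{0,1\}$. Different unordered pairs of distinct nonzero $u,v$ give different functions. We may therefore fix a set $\mathcal G$ of $s$ such polynomials.

Let $X$ consist of the triples $x=(j,g,P)$, where $j\in[L]$, $g\in\mathcal G$ and $P$ is a polynomial over $\mathbb F_q$ of degree less than $7q/8$. Its size is $M=sLq^{7q/8}\in[sK/4,sK/2]$. For $z=(j,P_0,P_1)$ with $\deg P_0<7q/8$ and $\deg P_1<q/8$, put
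$$E_z=\{(j,g,P_0+gP_1):g\in\mathcal G\}\subset X .$$
For uniformly random $z$, each $x$ lies in $E_z$ with probability $s/M$. Two distinct members of $E_z$ determine $z$, since $P-P'=(g-g')P_1$. So any pair lies in $E_z$ with probability at most
$$\frac1{Lq^q}=\frac{sq^{-q/8}}M\le\frac{s16^{-s}}M\le\frac{6^{-s}}{4M}.$$

Lemma 6.1 applies, and $\operatorname{pack}(U)\le M/s\le K/2$. Hence, with probability at least $1/16$, the set $U$ contains a union of at most $K/2$ sets $E_z$ having at least $M/16$ elements. Any fixed union of that size lies in $U$ with probability at most $2^{-M/16}$. There are thus at least $2^{M/16}/16$ distinct unions. By the Sauer–Shelah lemma they shatter a set $X_0$ of at least $cM$ elements. Discard elements if necessary to meet the upper bound in property 1.

Let $\mathcal Y=[L]\times\mathbb F_q\times\{0,1\}\times\mathbb F_q$, which has the required size. Let $\varphi_1,\dots,\varphi_L$ be the rows of a Hadamard matrix, and put $\chi=(-1)^{\operatorname{Tr}}$. For $x=(j,g,P)$ and $z=(j',P_0,P_1)$, define
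$$
\begin{aligned}
w_x(l,\alpha,b,\beta)&=\varphi_j(l)\,1\{g(\alpha)=b\}\,\chi(\beta P(\alpha)),\\
\gamma_z(l,\alpha,b,\beta)&=\varphi_{j'}(l)\,\chi\bigl(\beta\{P_0(\alpha)+bP_1(\alpha)\}\bigr).
\end{aligned}
$$
Orthogonality gives
$$\langle w_x,\gamma_z\rangle=\frac{1\{j=j'\}}{2q}\,\bigl|\{\alpha:P(\alpha)=P_0(\alpha)+g(\alpha)P_1(\alpha)\}\bigr| .$$
This equals $1/2$ if $x\in E_z$. Otherwise it is at most $7/16$, because a nonzero polynomial of degree less than $7q/8$ has fewer than $7q/8$ roots. ∎

### 6.2. Constructing the generative process

The population support function also optimizes over column labels. We control this optimization by adding rows from the following matrix, whose existence is proved in Appendix B. For a permutation $\pi$, let $\delta(\pi)$ be the fraction of points that it moves.

**Lemma 6.2.** For all large $d$ there is a matrix $\Lambda\in\{-1,1\}^{d\times d}$ whose rows satisfy $\langle\Lambda_u,\Lambda_{u'}\rangle\le1/2$ for $u\ne u'$, and
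$$\frac1d\sum_u\langle\Lambda_u,\Lambda_{\pi'(u)}\circ\pi\rangle\le1-\frac{\delta(\pi)}6\qquad\text{for all permutations }\pi,\pi' .$$

We also use the following bound, which follows from the second and fourth moments by Hölder's inequality:
$$\mathbb E|\operatorname{Bin}(l,p)-lp|\ge c\min(lp,\sqrt{lp}),\qquad p\le1/2.\tag{6.1}$$

**Lemma 6.3.** If $K\ge C$ and $K\log K\le m\le n$, then some $\omega$ satisfies $\mathbb E\Delta\ge c\rho\sqrt{K\log K/m}$.

*Proof.* Take $X_0$ and $\mathcal Y$ from Proposition 6.1, and identify $\mathcal Y$ with $[d]$. Divide the column population equally into $d$ types. Divide half of the row population equally among *signal* types $x\in X_0$, with profiles $w_x/2$. Divide the other half equally among *anchor* types $u\in[d]$, with profiles $\Lambda_u$. This defines a step function $\kappa:[0,1]^2\to[-1,1]$, and we set $\omega=\rho(1+\kappa)/2$.

Let $p$ and $\hat p$ be the population and sample distributions of row types. Put $V=\{x\in X_0:\hat p_x>p_x\}$. By (6.1),
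$$\mathbb E\{\hat p(V)-p(V)\}\ge c\sqrt{K\log K/m}.\tag{6.2}$$
Let $\eta=1/96$. We use at most $K$ row classes, with the following rows of $\Gamma$ and offsets $\lambda$.

| Class | Row of $\Gamma$ | Offset $\lambda$ |
|---|---|---|
| one for each anchor $u$ | $\Lambda_u$ | $3/4$ |
| one for each $\gamma$ supplied for $V$ | $\eta\gamma$ | $7\eta/32$ |
| one null class | $0$ | $0$ |

Let $S$ send anchors to their own classes, each row of type $x\in V$ to a class with $\langle w_x,\gamma\rangle=1/2$, and all other rows to the null class. Let $T$ label columns by type. Let $\mu,\nu$ be the resulting proportions. Since $S$ and $\Gamma$ depend only on $\xi$,
$$
\mathbb E\Bigl\{\frac1{mn}\sum_{i,j}\kappa(\xi_i,\zeta_j)\Gamma_{S(i)T(j)}\Bigm|\xi\Bigr\}=\sum_a\mu_a\lambda_a+\frac{\hat p(\text{anchors})}4+\frac\eta{32}\,\hat p(V).\tag{6.3}
$$

We next bound the population value when the column proportions are uniform on $[d]$; call these $\nu_0$. For fixed $\sigma$, the objective is linear in the doubly stochastic matrix that assigns column types to classes. It therefore suffices to consider a permutation $\pi$. Call $\langle\kappa(x,\cdot),\Gamma_a\circ\pi\rangle-\lambda_a$ the net score of row type $x$ in class $a$.

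A signal type has negative net score in every anchor class. Its best net score is thus at most $(\eta/32)1\{x\in V\}+\eta\,\delta(\pi)$.

Now consider the anchors $u$ with $\max_{u'}\langle\Lambda_u,\Lambda_{u'}\circ\pi\rangle>3/4$, and choose a maximizing $u'$ for each. Two anchors sharing a choice would have inner product above $1/2$. So the choices extend to a permutation $\pi'$. Put $e_u=1-\langle\Lambda_u,\Lambda_{\pi'(u)}\circ\pi\rangle\in[0,2]$. The best net score of any anchor $u$ is at most
$$\max(1/4-e_u,\ \eta)\le1/4-e_u/16.$$
By Lemma 6.2, these scores average to at most $1/4-\eta\,\delta(\pi)$.

The terms in $\delta(\pi)$ cancel. Changing $\nu_0$ to $\nu$ alters the value by at most $\|\nu-\nu_0\|_1$. Hence
$$h^\kappa_{\mu\nu}(\Gamma)\le\sum_a\mu_a\lambda_a+\frac18+\frac\eta{32}\,p(V)+\|\nu-\nu_0\|_1.\tag{6.4}$$
The constant part of $\omega$ contributes equally to the sample and population values. Also $\mathbb E\|\nu-\nu_0\|_1\le\sqrt{d/n}\le\sqrt{K/m}$. Combining (6.2)–(6.4),
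$$\mathbb E\Delta\ge\mathbb E\{\langle\Gamma,A/ST\rangle-h^\omega_{\mu\nu}(\Gamma)\}\ge\frac\rho2\Bigl(c\sqrt{\frac{K\log K}m}-\sqrt{\frac Km}\Bigr),$$
which proves the lemma for large $K$. ∎

*Proof of Theorem 4.2.* By symmetry assume $m\le n$. It suffices to obtain each of the three terms of $\psi$, truncated at $1$, from some $\omega$.

Empty classes are allowed, so $\Delta$ is nondecreasing in $K$. If $\min(K\log K,m)$ exceeds a large constant, apply Lemma 6.3 with the largest $K'\le K$ satisfying $K'\log K'\le m$. Otherwise take $\omega(x,y)=\rho1\{x<1/2\}$ and $\Gamma\equiv1$. Then Jensen's inequality and (6.1) give $\mathbb E\Delta\ge c\rho/\sqrt m$. In both cases we obtain the first term.

This finishes the proof if $K>m$. Suppose $K\le m$, and take $\omega\equiv\rho/2$. Then $\Delta\ge\|A/ST-\rho\mu\nu^{\mathsf T}/2\|_1$ for all labelings $S,T$ with proportions $\mu,\nu$. Fixed partitions into $K$ nearly equal classes give $\mathbb E\Delta\ge c\rho\min\{1,K/\sqrt{\rho mn}\}$, by (6.1).

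Alternatively, divide the rows into $\ell=\lfloor\log_2K\rfloor$ nearly equal classes. Label each column by the signs of its $\ell$ centered class sums. These sums do not cancel within any block, so (6.1) gives $\mathbb E\Delta\ge c\rho\min\{1,\sqrt{\ell/(\rho m)}\}$. ∎

## 7. Discussion

Theorems 4.1 and 4.2 settle the order of the quantity studied by Choi and Wolfe (2014). The closest later result is that of Choi (2017), from whom we take the one-sided replacement through support functions in Hilbert space. Relative to that result, Theorem 4.1 replaces $K\sqrt{\log n}$ by $\sqrt{K\log K}$, uses the stronger $\ell_1$ norm, and preserves class proportions exactly. The results of Bender and Krauthgamer (2026) and Bei and Wu (2026) also cover problems with a single vertex set, which we do not treat, but they do not seek the optimal dependence on $K$. The two noise terms in $\psi$ are familiar from estimation of the matrix $W$ [Gao, Lu and Zhou (2015), Klopp, Tsybakov and Verzelen (2017)].

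Proposition 5.1 also bears on $K$-means clustering in the unit ball of a Hilbert space. Biau, Devroye and Lugosi (2008) bounded the excess risk there by $CK/\sqrt m$, and Appert and Catoni (2021) obtained $C\log(m/K)\sqrt{K\log K/m}$ by chaining Gaussian perturbations. Attias and Kontorovich (2021) record the latter order, credited to Zhivotovskiy, as the best known for maxima of linear functions. The $K$-means loss is $\|x\|^2$ minus a maximum of $K$ affine functions, so Proposition 5.1 removes the factor $\log(m/K)$ there too.

Several of our tools have precedents. Zadik (2026) combines identity (5.2) with posterior resampling in a proof of the majorizing measure theorem. Charging errors to the entropy of the optimal label, as in (5.5), resembles the argument of Russo and Van Roy (2016). Without a margin requirement, unions of $K$ sets from a class of bounded VC dimension were known to shatter order $K\log K$ points [Eisenstat and Angluin (2007)]. Proposition 6.1 achieves a constant margin through incidences between points and lines over a polynomial ring. Goh and Hatami (2026) use number fields to build point–line incidences with a related property, constant randomized communication cost.

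We have not determined the exact minimax excess risk. For dense arrays, Theorems 3.1 and 3.2 place it between $\sqrt{K/N}\,(\log K)^{1/4-o(1)}$ and $C\sqrt{K/N}\,(\log K)^{1/2}$. The directions $\Gamma$ used in Section 6 need not arise from a well-fitting blockmodel, so Theorem 4.2 does not close this gap.

## Appendix A. Proof of Theorem 3.1

We use the reduction of Choi and Wolfe (2014, Lemma 4.1). Expanding the squares shows that $R_A(\phi)-R_\omega(\phi)$ equals $2\{h^\omega_{\mu\nu}(\theta)-h^A_{\mu\nu}(\theta)\}$ plus a term that does not depend on $\phi$. For $\theta\in[0,\rho]^{K\times K}$, the first part is at most $2\rho\Delta$ in absolute value. Hence $R_\omega(\hat\phi)\le R_\omega(\phi)+4\rho\Delta$ for all such $\phi$. Truncating $\theta$ at $\rho$ cannot increase $R_\omega$, so this holds throughout $\Phi$.

Similarly, $L_A(\phi)-L_\omega(\phi)$ is the difference of the two support functions at the matrix of log-odds of $\theta$. Its absolute value is at most $B(\phi)\Delta$. Now use $L_A(\hat\phi)\ge L_A(\phi)$. Theorem 4.1 completes both parts. ∎

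## Appendix B. Auxiliary proofs for Theorem 4.2

### B.1. Proof of Lemma 6.1

Let $U$ contain each element independently with probability $p\in[1/4,1/2]$, and put $F(p)=\mathbb E\operatorname{pack}(U)$. Expand in the orthonormal product basis:
$$\operatorname{pack}(U)=\sum_{J\subset X}c_J\prod_{x\in J}\frac{1\{x\in U\}-p}{\sqrt{p(1-p)}} .$$
Adding one element to $U$ increases $\operatorname{pack}(U)$ by $0$ or $1$. So $c_{\{x\}}\ge0$, and the Efron–Stein inequality gives $\sum_{J\ne\emptyset}c_J^2\le M/4$. Differentiation gives $F'(p)=\sum_xc_{\{x\}}/\sqrt{p(1-p)}$.

Always $\operatorname{pack}(U\cup E)\ge\operatorname{pack}(U\setminus E)+1$. Average this over independent $U$ and $E$. With $b=\sqrt{(1-p)/p}\in[1,\sqrt3]$, we get
$$1\le\sum_{J\ne\emptyset}c_J\,\mathbb P(J\subset E)\,\{b^{|J|}-(-1/b)^{|J|}\}.$$
Since $b+1/b=1/\sqrt{p(1-p)}$, the singletons contribute at most $(s/M)F'(p)$. Since $\sum_J\mathbb P(J\subset E)\le2^s$, Cauchy–Schwarz bounds the other terms by
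$$2\cdot3^{s/2}\,(M/4)^{1/2}\,\{2^s6^{-s}/(4M)\}^{1/2}=1/2 .$$
Thus $F'(p)\ge M/(2s)$. Integrate over $[1/4,1/2]$. ∎

### B.2. Proof of Lemma 6.2

Choose $\Lambda$ uniformly at random. By Hoeffding's inequality, the first property fails with probability at most $d^2e^{-d/8}$.

Fix $(\pi',\pi)$, and let $j\ge1$ be the larger of their numbers of moved points. The map $(u,y)\mapsto(\pi'(u),\pi(y))$ moves at least $jd$ cells. Its cycles contain at least $jd/3$ disjoint pairs, each consisting of a cell and its image. Except with probability at most $e^{-jd/24}$, at least $jd/12$ of these pairs carry opposite signs. In that case the average in the lemma is at most $1-j/(6d)$.

There are at most $d^{2j}$ pairs of permutations for each $j$, and $\sum_{j\ge1}d^{2j}e^{-jd/24}\to0$ as $d\to\infty$. ∎

## Appendix C. Proof of Theorem 3.2

Assume $m\le n$. We build a $K$-means problem with many exactly optimal solutions, and then perturb its weights by an amount that the data cannot resolve. This follows the general plan of Bartlett, Linder and Lugosi (1998), with a richer family of solutions. All $o(\cdot)$ terms refer to $K\to\infty$, uniformly in $m$ and $n$.

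### C.1. A family of optimal clusters

For $k\ge3$, put $s=5\cdot2^k$ and $r=3s$. Let $X$ be the space of $k$-tuples of symmetric $r\times r$ matrices over $\mathbb F_2$, viewed as $r\times rk$ matrices. Let $M=|X|$, and take the largest $k$ with $M^5\le K$. Then $M\ge K^c$, and $s$ is of order $(\log K/\log\log K)^{1/2}$.

For nonempty $E\subset X$, define
$$G(E)=\frac1{|E|}\sum_{x\ne x'\in E}\bigl(2^{-\operatorname{rank}(x-x')}-\tfrac38\bigr),$$
where the sum is over ordered pairs. Let $g=\max_EG(E)$, and let $\mathcal E$ be the family of maximizers. The elements of rank one are the tuples $(b_1uu^{\mathsf T},\dots,b_kuu^{\mathsf T})$ with $u\ne0$ and $b\ne0$. Fixing $u$ and letting $b$ range over $\mathbb F_2^k$ shows that $g\ge(2^k-1)/8\ge s/50$. Clearly $g\le M$.

We check that Lemma 6.1 applies to $\mathcal E$.

*Size.* Call two elements adjacent if their difference has rank one. A nonzero element is an ordered sum of two rank-one elements in at most $2^k$ ways. Indeed, if it has rank one, both summands use its vector $u$. If it has rank two, their vectors $u,u'$ form one of six ordered bases of its column space, and this basis determines the summands. So two distinct elements have at most $2^k$ common neighbors.

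A maximizer of size $l$ has $G>0$, and hence average degree above $(l-1)/2$. Counting paths of length two gives $(l-3)/4\le2^k$. Thus $l\le s$.

*Inclusion probabilities.* Apply to a fixed maximizer a uniformly random congruence $\Sigma\mapsto P\Sigma P^{\mathsf T}$, with the same invertible $P$ in every component, followed by a uniform translation. The result $E$ is again a maximizer, and $\mathbb P(x\in E)\le s/M$.

Every nonzero symmetric $\Sigma$ has at least $2^{r-2}$ images under congruence. If $\Sigma$ is singular, its column space already has that many images. If it is invertible, the matrices $P=\mathrm{Id}+e_1v^{\mathsf T}$ with $v_1=0$ produce that many first rows. Hence $\mathbb P(x,x'\in E)\le s^22^{2-r}/M\le6^{-s}/(4M)$ for $x\neq x'$.

### C.2. The unperturbed problem

Take $L$ *active* copies of $X$, where $L$ is a power of two in $[32Ks/M,64Ks/M)$, and $L'=16M$ *inert* copies. The total number $D$ of points lies between $32Ks$ and $65Ks$. Call $x$ the color of the point $(x,j)$ in copy $j$. We assign vectors to the points so that
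$$
\langle v_{x,j},v_{x',j'}\rangle=\tfrac38\,1\{x=x'\}+1\{j=j'\}\cdot\begin{cases}2^{-\operatorname{rank}(x-x')},&j\text{ active},\\1\{x=x'\},&j\text{ inert}.\end{cases}
$$
They can be realized as $\{0,\pm1\}$-valued functions on three disjoint finite sets, carrying uniform measures of total masses $3/8$, $1$ and $1$. Use Hadamard rows for the colors on the first set, and for the inert points on the second. For the active points, use $(l,u,u')\mapsto\varphi_j(l)(-1)^{u^{\mathsf T}xu'}$ on the third. The number of atoms is
$$d=M+16M^2+L2^{r(k+1)}\le K^{1-c}.$$

Consider a cluster of $l$ points, of which $b$ are inert. Let $n_1$ be the sum of $2^{-\operatorname{rank}(x-x')}$ over its ordered pairs of distinct points in a common active copy. Let $n_2$ count its ordered pairs with different colors. The sum of squared distances to its centroid is $l-1-\Psi$, where $\Psi=(n_1-3n_2/8)/l$. We claim that
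$$\Psi\le g(1-b/L').\tag{C.1}$$
If $l\le L'$, the definition of $g$ gives $l\Psi\le g(l-b)$, which suffices. If $l>L'$, let $t$ be the number of points outside the most frequent color. Then $n_1\le tM$, $n_2\ge lt$ and $b\le L'+t$. Thus $\Psi\le-t/4\le-gt/L'\le g(1-b/L')$.

Summing (C.1) shows that every partition into at most $K$ clusters costs at least
$$V_*=D-K-g(K-M).$$
Equality holds if we choose any $K-M$ disjoint members of $\mathcal E$ within the active copies, and group the remaining points by color.

### C.3. Perturbing the weights

Let $\varepsilon$ be uniform on $\{-1,1\}^D$. Let $\delta>0$ be a small constant, and put $\eta=\delta\sqrt{D/m}\le1/2$. Use the points $z$ as row types, with masses proportional to $1+\eta\varepsilon_z$. Use the $d$ atoms as column types, with their masses normalized. Set $\omega=(1+v_z)/2$ on row type $z$.

For an array of centers $h\in[-1,1]^{K\times d}$, put
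$$\ell_z(h)=\min_a\|v_z-h_a\|^2,\qquad\mathcal L(h)=\sum_z(1+\eta\varepsilon_z)\ell_z(h).$$
Each $\ell_z$ is bounded by $10$ and is $10$-Lipschitz in the supremum norm. Also $\sum_z\ell_z(h)\ge V_*$.

Let $\mathcal H$ be the set of arrays whose columns are convex combinations of the columns of $2\hat\theta-1$. Averaging the fitted values within each column type can only reduce the risk. Thus $R_\omega(\hat\phi)\ge c_\varepsilon\min_{\mathcal H}\mathcal L$, where $c_\varepsilon=(2/19)/\sum_z(1+\eta\varepsilon_z)\ge c/D$. Conversely, since $d\le K$, every $h$ defines a co-blockmodel, and rounding its proportions costs at most $2K/m$. Therefore
$$R_\omega(\hat\phi)-\inf_\Phi R_\omega\ge\frac cD\Bigl(\min_{\mathcal H}\mathcal L-\min_h\mathcal L\Bigr)-\frac{2K}m.\tag{C.2}$$

*The estimator.* The row type distribution has $\chi^2$ divergence at most $4\eta^2$ from the uniform one. Given the row types, $A$ is independent of $\varepsilon$. Hence $I(\varepsilon;A)\le4m\eta^2=4\delta^2D$.

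By sampling and Hoeffding's inequality, a convex combination of the columns of $2\hat\theta-1$ lies within $\delta$, in supremum norm, of an average of $\lceil C\delta^{-2}\log K\rceil$ of them. So a minimizer over $\mathcal H$ lies within $\delta$ of an array $h'$ determined by $\hat\theta$ and an index of entropy at most $C\delta^{-2}d\log^2K=o(D)$. For large $K$, it follows that $I(\varepsilon;h')\le5\delta^2D$. Applying (5.1) to $(\ell_z(h'))_z$ gives
$$\mathbb E\min_{\mathcal H}\mathcal L\ge V_*-C\delta\eta D.\tag{C.3}$$

*The oracle.* Consider the largest number of disjoint members of $\mathcal E$ in the active copies on which $\varepsilon\equiv1$. By Lemma 6.1, its mean is at least $LM/(8s)\ge4K$. By the Efron–Stein inequality, its variance is at most $LM/4=o(K^2)$. So it is at least $K$ with probability $1-o(1)$.

On this event, use $K-M$ of these sets in a partition of cost $V_*$. Let $e_z$ be the squared distance from $v_z$ to its centroid. On each chosen set, $\sum(e_z-1)=-1-g$. On each color cluster, $\sum|e_z-1|=1$. Hence
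$$\min_h\mathcal L\le V_*+\eta\Bigl\{\sum_z\varepsilon_z-(K-M)(1+g)+M\Bigr\}.$$
Off this event, $\min_h\mathcal L\le V_*+10\eta D$. Since $Kg\ge cD$, we obtain
$$\mathbb E\min_h\mathcal L\le V_*-c\eta D.\tag{C.4}$$

The constants in (C.3) and (C.4) do not depend on $\delta$. For small enough $\delta$, (C.2) shows that the excess risk, averaged over $\varepsilon$, is at least
$$c\eta-2K/m\ge c\sqrt{Ks/m}.$$
Some value of $\varepsilon$ attains at least this average. ∎
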